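\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, amsthm}
\allowdisplaybreaks

\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}\def\Q{\mathbb{Q}}
\def\TT{\mathcal{T}}\def\KK{\mathcal{K}}\def\DD{\mathcal{D}}
\def\CC{\mathcal{C}}\def\LL{\mathcal{L}}\def\GG{\mathcal{G}}\def\HH{\mathcal{H}}
\def\id{\operatorname{id}}\def\Ad{\operatorname{Ad}}\def\Tr{\operatorname{Tr}}
\def\rot{\operatorname{rot}}\def\vol{\operatorname{vol}}\def\diam{\operatorname{diam}}
\def\GL{\operatorname{GL}}\def\newspan{\operatorname{span}}
\def\clsp{\operatorname{\overline{span}}}
\newcommand{\nx}{\mathbb N^{\times}}
\newcommand{\nxnx}{{\mathbb N \rtimes \mathbb N^\times}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
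\numberwithin{equation}{section}

\begin{document}

\title[Symmetry breaking for Toeplitz algebras]{Symmetry breaking for the Toeplitz algebras\\ of affine semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Toeplitz algebras of affine semigroups have phase transitions at which one KMS state splits into a continuum of extremal states. We ask whether the splitting is accounted for by symmetries, that is, by automorphisms commuting with the dynamics. For $\nxnx$ it is not: every symmetry fixes every KMS state. For $\Z^d\rtimes\nx$ with $d\geq2$, the extremal states form a torus, and every volume-preserving homeomorphism of this torus which is homotopic to the identity and has zero mass flow is induced by a symmetry. Up to finite index, these homeomorphisms and $\GL_d(\Z)$ generate all the possibilities. For every imaginary quadratic field, the symmetries of the Cuntz--Deninger--Laca system act transitively on all but finitely many of the extremal states over each ideal class.
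\end{abstract}
\maketitle

\section{Introduction}\label{intro}

At the phase transition of Bost and Connes \cite{bc}, a unique KMS state gives way to a family of extremal states on which a Galois group of automorphisms acts transitively. Laca and Raeburn \cite{lr} found a similar transition for the Toeplitz algebra $\TT(\nxnx)$, which has one KMS$_\beta$ state for $1\leq\beta\leq2$ and a circle of extremal ones for $\beta>2$. Brownlowe, an Huef, Laca and Raeburn \cite{bhlr} located this transition on the additive boundary quotient $\TT(\Z\rtimes\nx)$, and realised that quotient as the Nica-Toeplitz algebra of an Exel system on $C(\T)$. There are analogous transitions for $\Z^d\rtimes\nx$, where the extremal states form a $d$-torus \cite{abls}, and for the affine semigroups of rings of algebraic integers \cite{cdl}.

The group has been missing from this picture. Call an automorphism a \emph{symmetry} if it commutes with the dynamics. Laca and Raeburn pointed out that the rotations of their circle are not induced by an action of $\T$ on the algebra. The evident symmetries of $\TT(\Z^d\rtimes\nx)$ come from characters and automorphisms of the semigroup, and their orbits on the torus are countable. This leaves open whether these transitions break a symmetry which is not visible on the generators.

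We show that the answer depends on the dimension. Every symmetry of $\TT(\nxnx)$ fixes every KMS state (Theorem~\ref{thmN}), so the transition at $\beta=2$ breaks no symmetry at all. For $d\geq2$, the symmetries of $\TT(\Z^d\rtimes\nx)$ act transitively on the torus of extremal states, through an infinite-dimensional group. Up to finite index, this group is generated by $\GL_d(\Z)$ and the volume-preserving homeomorphisms of zero mass flow (Theorem~\ref{thmtori}). In particular it contains only finitely many translations. For an imaginary quadratic field, the extremal states over an ideal class are, with finitely many exceptions, the points of an elliptic curve modulo roots of unity, and the symmetries act transitively on these too (Theorem~\ref{thmquad}).

Two matters are left open. We show that the finite index is $1$ or $2^d$, but do not decide which. We also do not treat fields with infinitely many units, where even listing the KMS states leads to problems of Furstenberg type \cite{lw}.

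The authors of \cite{bhlr} used KMS states to guess the structure of their algebras. The crystallisation theory of Laca, Neshveyev and Yamashita \cite{lny} explains how a coefficient algebra such as $C(\T^d)$ is recovered from the dynamics, and Frausino, Ng and Sims \cite{fns} study the reconstruction of topological graphs from Toeplitz algebras. Our results measure what else can be recovered. The dynamical system determines Haar measure on the torus, but for $d\geq2$ it does not determine the transfer operators, the origin, or the set of torsion points.

After setting up the algebras in \S\ref{prelims}, we find the obstructions in \S\ref{obstructions}. The mass flow is detected by a rotation number in the style of Exel \cite{exel}, built from the determinant of de la Harpe and Skandalis \cite{dhs}. In \S\ref{unitary} we approximately implement a homeomorphism by a unitary built from translations and continuous functions. This combines projections like Rieffel's \cite{rieffel}, Lax's approximation by permutations \cite{lax}, and a device for absorbing a homotopy which is familiar from Dadarlat's work \cite{dad}. In \S\ref{lifting} we copy these unitaries into the Toeplitz algebra using large primes, spread them slowly over the multiplicative semigroup in the manner of Berg \cite{berg}, and obtain a symmetry from an approximate intertwining in the sense of Elliott \cite{ell}. The main theorems are assembled in \S\ref{breaking}.

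\subsection*{Notation}
We write $\nx$ for the multiplicative semigroup of positive integers, and $\TT(P)$ for the $C^*$-algebra generated by the left regular representation of a semigroup $P$. The letter $p$ denotes a prime number, and ideals in a ring of integers are always nonzero. On any $L^2$-space of functions on an abelian group, $T_t$ is the translation $(T_t\xi)(x)=\xi(x-t)$, and bounded functions act by multiplication.

\section{Preliminaries}\label{prelims}

\subsection{The Toeplitz algebras}
We treat two cases together.
\begin{itemize}
\item[(Q)] $K=\Q$, $R=\Z$, $M=\nx$, $L=\Z^d$, $V=\R^d$ and $\Lambda=\Z^d$.
\item[(I)] $K\subset\C$ is an imaginary quadratic field with ring of integers $R$, $M=R^\times=R\setminus\{0\}$, $L=R$, $V=\C$ and $\Lambda=\{x:2\operatorname{Re}(xR)\subset\Z\}$.
\end{itemize}
In both cases $\Gamma:=V/\Lambda$ is the dual group of $L$. The group $\mu$ of units in $M$ is finite, and is trivial in case (Q). For an ideal $I$ of $R$ we put
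\[
\Lambda_I:=I^{-1}\Lambda\quad\text{and}\quad |I|:=[R:I]^{1/[K:\Q]},
\]
so that $\Lambda_{bI}=b^{-1}\Lambda_I$ and $|bI|=|b|\,|I|$.

The Fourier transform identifies $\ell^2(L\rtimes M)$ with $H:=\bigoplus_{a\in M}L^2(\Gamma)$. The algebra $A:=\TT(L\rtimes M)$ is then generated by $C(\Gamma)$, acting in the same way on each summand, and the isometries $v_b$ which send $\xi$ in the $a$th summand to $\xi(b\,\cdot)$ in the $ba$th summand. The dynamics $\sigma$ fixes $C(\Gamma)$ and satisfies $\sigma_t(v_b)=[R:bR]^{it}v_b$. It is implemented by unitaries which are scalar on each summand.

Let $z_I$ be the projection onto the summands with $a\in I$.

\begin{lemma}\label{translations}
We have $z_IT_t\in A$ for every ideal $I$ and every $t\in\Lambda_I$.
\end{lemma}

\begin{proof}
The projection $v_bv_b^*$ is the average of $z_{bR}T_t$ over $t\in\Lambda_{bR}/\Lambda$. Conjugation by a character $\chi$ of $\Gamma$ multiplies $T_t$ by $\chi(t)$, so Fourier inversion on this finite group gives the result for $I=bR$. Since $R$ is a Dedekind domain, every ideal has the form $I=R\cap(b/c)R$ with $b,c\in M$. Then $\Lambda_I=c\Lambda_{bR}+\Lambda$ and $v_c^*z_{bR}T_tv_c=z_IT_{ct}$.
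\end{proof}

Let $F$ be a finite set of prime ideals. We write $\langle F\rangle$ for the monoid of ideals generated by $F$, and $a_F\in\langle F\rangle$ for the $F$-part of $aR$. For $I\in\langle F\rangle$,
\[
\delta_{I,F}:=z_I\prod_{\fp\in F}(1-z_{\fp I})
\]
is the projection onto the summands with $a_F=I$. Let $B_F$ be the $C^*$-algebra generated by $C(\Gamma)$ and $\{z_IT_t:I\in\langle F\rangle,\ t\in\Lambda_I\}$, and let $A_F$ be generated by $B_F$ and $\{v_b:bR\in\langle F\rangle\}$. The union of the $A_F$ is dense in $A$. Elements of $B_F$ preserve each summand, and hence commute with every $z_I$. For $\fq\notin F$, the projection $z_\fq$ commutes with all of $A_F$.

A state $\psi$ of $A$ gives, for each ideal $I$, a measure $\nu_{\psi,I}$ on $V/\Lambda_I$ such that
\begin{equation}\label{defnu}
\int f\,d\nu_{\psi,I}=\lim_F\psi(\delta_{I,F}f)\quad\text{for $f\in C(V/\Lambda_I)\subset C(\Gamma)$.}
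\end{equation}
The limit exists because $\delta_{I,F}$ commutes with $f$ and decreases as $F$ grows.

\subsection{KMS states for $\Z^d\rtimes\nx$}\label{kmsQ}
In case (Q) we write $z_b$ for $z_{b\Z}$. Here $A=\clsp\{fv_bv_c^*g\}$, and averaging over $\sigma$ gives a faithful expectation $E$ onto the fixed-point algebra $B=\clsp\{fv_bv_b^*g\}$. This algebra is the closure of the union of the subalgebras
\[
B(n):=\newspan\{z_bfT_t: b\mid n,\ f\in C(\Gamma),\ t\in b^{-1}\Lambda\}.
\]
Restriction to the $a$th summand is a homomorphism $\pi_a$ of $B$ onto
\[
\KK_a:=\newspan\{fT_t:t\in a^{-1}\Lambda\}\cong C(\Gamma)\rtimes(a^{-1}\Lambda/\Lambda).
\]
The kernel of $\pi_a$ is generated by $1-z_a$ and the projections $z_{ap}$, since modulo these elements $z_b$ is $1$ if $b\mid a$ and $0$ otherwise. For $x\in B(n)$ we have $\pi_a(x)=\pi_{\gcd(a,n)}(x)$ as operators on $L^2(\Gamma)$, and
\begin{equation}\label{finitestage}
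(\pi_c)_{c\mid n}:B(n)\to\textstyle\bigoplus_{c\mid n}\KK_c\quad\text{is an isomorphism.}
\end{equation}

The irreducible representations of $\KK_a$ are the natural ones on $\ell^2(\{x\in\Gamma:ax=y\})$, one for each $y\in\Gamma$. Let $\tau_{a,y}$ be the corresponding normalised trace on $B$. Thus $\tau_{a,y}(z_bfT_t)$ is $a^{-d}\sum_{ax=y}f(x)$ if $b\mid a$ and $t\in\Lambda$, and is $0$ otherwise. Checking on spanning elements shows that, for $x\in B$,
\begin{gather}
\tau_{ab,y}(v_bxv_b^*)=b^{-d}\tau_{a,y}(x),\label{scaling}\\
\lim_{p\to\infty}\tau_{p,y}(x)=\bar\tau_1(x),\quad\text{where }\bar\tau_a:=\int_\Gamma\tau_{a,y}\,dy.\label{equi}
\end{gather}

For $\beta>d+1$, the extremal KMS$_\beta$ states of $(A,\sigma)$ are the pairwise distinct states
\begin{equation}\label{gibbs}
\psi_{\beta,y}=\frac1{\zeta(\beta-d)}\sum_{a\in\nx}a^{d-\beta}\,\tau_{a,y}\circ E\qquad(y\in\Gamma),
\end{equation}
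and every KMS$_\beta$ state is the integral of these against a probability measure on $\Gamma$. For $d=1$ this is \cite[Theorem~7.1]{lr} together with \cite[Example~3.9 and Proposition~4.1]{bhlr}. In general it is a case of the main theorem of \cite{abls}, where time is rescaled by $d$. Notice that the measure $\nu_{\psi,\Z}$ for $\psi=\psi_{\beta,y}$ is a positive multiple of the point mass at $y$.

\subsection{KMS states for imaginary quadratic fields}\label{kmsI}
In case (I), choose a set $\mathcal J$ of ideals consisting of one of least norm from each ideal class. For $\beta>2$, Theorem~7.3 of \cite{cdl} gives an affine bijection between the KMS$_\beta$ states $\psi$ and the tracial states of
\[
\textstyle\bigoplus_{J\in\mathcal J}C^*(J\rtimes\mu)=\bigoplus_{J\in\mathcal J}C(V/\Lambda_J)\rtimes\mu.
\]
Up to normalisation, the $J$th component of the trace is the restriction of $\psi$ to the corner cut out in the weak closure by $e_J\lim_F\delta_{J,F}$, where $e_J$ is the average of $z_JT_t$ over $\Lambda_J/\Lambda$. Since $z_J$ is a sum of conjugates of $e_J$ by characters of $\Gamma$, this component restricts on $C(V/\Lambda_J)$ to a positive multiple of $\nu_{\psi,J}$.

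Call $y\in V/\Lambda_J$ \emph{regular} if its stabiliser in $\mu$ is trivial. A free orbit carries exactly one tracial state of the crossed product. So for regular $y$ there is exactly one KMS$_\beta$ state $\psi=\psi_{\beta,J,y}$ such that $\nu_{\psi,J}$ is concentrated on $\mu y$ and $\nu_{\psi,J'}=0$ for the other $J'\in\mathcal J$. These states are extremal, and there are only finitely many other extremal KMS$_\beta$ states.

\subsection{Mass flow}
Let $\theta$ be a homeomorphism of $\T^d=\R^d/\Z^d$ which preserves Haar measure and is homotopic to the identity. It lifts to a homeomorphism $x\mapsto x+\varphi(x)$ of $\R^d$ with $\varphi$ periodic, and its \emph{mass flow} is
\[
m(\theta):=\int_{\T^d}\varphi(x)\,dx\in\R^d/\Z^d
\]
(see \cite{fathi}). The map $m$ is a continuous homomorphism, and we write $\HH_d$ for its kernel. The group $\GL_d(\Z)$ normalises $\HH_d$. Translation by $t$ has mass flow $t$, and $\HH_1$ is trivial.

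\section{Obstructions to symmetry}\label{obstructions}

Throughout this section we are in case (Q), and $\alpha$ is a symmetry of $(A,\sigma)$.

\begin{thm}\label{necessary}
There is a homeomorphism $\theta=\theta_\alpha$ of $\Gamma$ such that $\psi_{\beta,y}\circ\alpha=\psi_{\beta,\theta(y)}$ for all $\beta>d+1$ and $y\in\Gamma$, and $\theta$ preserves Haar measure. If $\theta$ is homotopic to the identity, then $2m(\theta)=0$; if in addition $d=1$, then $m(\theta)=0$.
\end{thm}

The automorphism $\alpha$ preserves $B$ and commutes with $E$. The element $r_b:=\alpha(v_b)v_b^*$ is a partial isometry in $B$, with
\begin{equation}\label{defr}
r_b^*r_b=v_bv_b^*,\qquad r_br_b^*=\alpha(v_bv_b^*),\qquad\alpha(v_b)=r_bv_b.
\end{equation}

\begin{lemma}\label{homeo}
We have $\alpha(z_b)=z_b$ for all $b$, and there is a homeomorphism $\theta$ of $\Gamma$ which preserves Haar measure and satisfies $\tau_{a,y}\circ\alpha=\tau_{a,\theta(y)}$ for all $a$ and $y$.
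\end{lemma}

\begin{proof}
By \eqref{defr}, $\alpha$ preserves the ideal of $B$ generated by $v_bv_b^*$. This ideal is $z_bB$, so $\alpha$ fixes its identity $z_b$. Hence $\alpha$ preserves $\ker\pi_a$, induces an automorphism $\bar\alpha_a$ of $\KK_a$, and permutes the traces $\{\tau_{a,y}:y\in\Gamma\}$. Since $\KK_1=C(\Gamma)$, we have $\bar\alpha_1(f)=f\circ\theta$ for some homeomorphism $\theta$. For $f\in C(\Gamma)$, \eqref{defr} and \eqref{scaling} give
\[
\tau_{a,y}(\alpha(v_afv_a^*))=\tau_{a,y}(v_a\alpha(f)v_a^*)=a^{-d}f(\theta(y)),
\]
and so $\tau_{a,y}\circ\alpha=\tau_{a,\theta(y)}$. Taking $a=p\to\infty$ and using \eqref{equi} gives $\bar\tau_1\circ\alpha=\bar\tau_1$, which says that $\theta$ preserves Haar measure.
\end{proof}

\begin{lemma}\label{Kone}
The group $K_1(B)$ is torsion-free. If $\theta$ is homotopic to the identity, then $\alpha$ acts trivially on $K_1(B)$.
\end{lemma}

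\begin{proof}
By \eqref{finitestage}, the maps $(\pi_a)_*$ are jointly injective on $K_1(B)$. The map $\iota_a:f\mapsto\pi_a(v_afv_a^*)$ is an isomorphism of $C(\Gamma)$ onto a full corner of $\KK_a$, so $K_1(\KK_a)\cong K^1(\Gamma)$ is torsion-free. By \eqref{defr} we have $\bar\alpha_a(\iota_a(f))=\pi_a(r_a)\iota_a(f\circ\theta)\pi_a(r_a)^*$. Thus $\bar\alpha_a$ acts trivially on $K_1(\KK_a)$ when $\theta$ is homotopic to the identity.
\end{proof}

A real function of $a\in\nx$ has \emph{finite type} if, for some $n$, it depends only on $\gcd(a,n)$. Let $\CC$ be the uniform closure of these functions. Every $g\in\CC$ satisfies $g(p)\to g(1)$ as $p\to\infty$.

\begin{lemma}\label{arith}
Suppose that $g\in\CC$ and $t\in\R$ satisfy
\begin{enumerate}
\item[(a)] $a^dg(a)-a^{d-1}t\in\Z$ for all $a$;
\item[(b)] for each prime $p$, the function $\ell_p(a):=g(pa)-g(a)/p$ has finite type, and $(pa)^d\ell_p(a)\in\Z$ for all $a$.
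\end{enumerate}
Then $2t\in\Z$, and $t\in\Z$ if $d=1$.
\end{lemma}

\begin{proof}
Suppose that $\ell_2$ depends only on $\gcd(a,n)$, and let $2^k$ be the largest power of $2$ dividing $n$. Define $g_0(a)=2\ell_2(a)$ when $2^k\mid a$, and define the other values by the downward recursion $g_0(a)=2g_0(2a)-2\ell_2(a)$. Then $g_0$ depends only on $\gcd(a,n)$, and $g_0(2a)-g_0(a)/2=\ell_2(a)$ for all $a$. So $g_1:=g-g_0$ is halved when $a$ is doubled. The same is then true of $a\mapsto g_1(pa)-g_1(a)/p$, and since this function has finite type, it vanishes. Thus $g_1(a)=g_1(1)/a$. Since $g_1\in\CC$, we deduce that $g_1=0$ and $g=g_0$.

Condition (a) gives $g(1)-t\in\Z$. If $d=1$, then (b) and the recursion show that $ag_0(a)\in\Z$ for all $a$, and hence $t\in\Z$. For any $d$ and any $a$ coprime to $n$ we have $g(a)=g(1)$, so (a) gives $a^{d-1}(a-1)t\in\Z$. Thus $t$ is rational, with denominator $q$ say, and taking $a=2qn-1$ shows that $q\mid2$.
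\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessary}]
The first sentence follows from Lemma~\ref{homeo} and \eqref{gibbs}. Suppose that $\theta(y)=y+\varphi(y)$ with $\varphi:\Gamma\to\R^d$ continuous. We fix a coordinate $j$, put $t=\int\varphi_j$, and look for a function $g$ to which Lemma~\ref{arith} applies.

Define $\Tr(x)(a)=\bar\tau_a(x)$, and extend $\Tr$ to matrices by summing the diagonal. This is a bounded tracial map which takes self-adjoint elements into $\CC$, and $\Tr\circ\,\alpha=\Tr$ by Lemma~\ref{homeo}. Every projection over $B$ is equivalent to one over some $B(n)$. So $\Tr$ maps $K_0(B)$ into the group $\LL$ of functions $\ell$ of finite type such that $a^d\ell(a)\in\Z$ for all $a$. By \cite{dhs}, there is a homomorphism $\Delta$ from the identity component of the stable unitary group of $B$ into $\CC/\LL$ such that
\[
\Delta(e^{2\pi ih_1}\cdots e^{2\pi ih_k})=\Tr(h_1+\dots+h_k)+\LL.
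\]
It is invariant under conjugation by arbitrary unitaries. It therefore vanishes on every commutator $uwu^*w^*$, since we may replace $u$ and $w$ by $u\oplus u^*$ and $w\oplus1$.

By Lemma~\ref{Kone}, we can define $\rot(w):=\Delta(\alpha(w)w^*)$ for every unitary $w$ over $B$. Conjugation invariance makes $\rot$ a homomorphism, and $\rot$ vanishes on exponentials because $\Tr\circ\,\alpha=\Tr$. So it is a homomorphism on $K_1(B)$. Let $s\in C(\Gamma)$ be the character $s(x)=e^{2\pi ix_j}$. After stabilising, we write $\alpha(s)s^*=\prod_le^{2\pi ih_l}$, and we put $g:=\sum_l\Tr(h_l)$.

In the representation on $\ell^2(\{x:ax=y\})$, the determinant of $s$ is $\pm e^{2\pi ia^{d-1}y_j}$, with a sign independent of $y$. By Lemma~\ref{homeo}, the determinant of $\alpha(s)$ is the same expression evaluated at $\theta(y)$. Hence
\[
y\mapsto a^d\textstyle\sum_l\tau_{a,y}(h_l)-a^{d-1}\varphi_j(y)
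\]
is continuous and integer-valued, and therefore constant. Integrating gives (a).

For (b), we consider the unitaries
\[
s'=sz_p+1-z_p\quad\text{and}\quad s''=v_psv_p^*+1-v_pv_p^*.
\]
We have $v_psv_p^*=s^pv_pv_p^*$, and $z_p$ is the sum of $p^d$ orthogonal conjugates of $v_pv_p^*$ by characters of $\Gamma$. So $(s')^p$ is a product of $p^d$ conjugates of $s''$. Since $K_1(B)$ is torsion-free, $[s']=p^{d-1}[s'']$, and
\begin{equation}\label{rotrel}
\rot(s')=p^{d-1}\rot(s'').
\end{equation}
The projection $z_p$ is central in $B$ and fixed by $\alpha$. Thus $\rot(s')$ is represented by the function which equals $g$ on $p\nx$ and vanishes elsewhere. By \eqref{defr}, $\alpha(s'')\oplus1$ is unitarily conjugate in $M_2(B)$ to $(v_p\alpha(s)v_p^*+1-v_pv_p^*)\oplus1$. Since $\Delta$ vanishes on commutators, $\rot(s'')$ is represented by $\sum_l\Tr(v_ph_lv_p^*)$, whose value at $pa$ is $p^{-d}g(a)$ by \eqref{scaling}. Evaluating \eqref{rotrel} at $pa$ now gives (b), and Lemma~\ref{arith} completes the proof.
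\end{proof}

\section{Implementing a homeomorphism by a unitary}\label{unitary}

We return to both cases, fix an ideal $J$, and let $G=\Lambda_J\rtimes\mu$ act on $V$ by isometries. In case (Q) we take $J=\Z$. A homeomorphism $\theta$ of $V$ is \emph{admissible} if it preserves Lebesgue measure, commutes with $G$, and satisfies
\begin{equation}\label{meanzero}
\int_{V/\Lambda_J}(\theta(x)-x)\,dx=0.
\end{equation}
In case (Q), every element of $\HH_d$ has an admissible lift. In case (I), \eqref{meanzero} is automatic because $-1\in\mu$.

We work with finite sums $w=\sum_tf_tT_t$ on $L^2(V)$, with bounded continuous coefficients $f_t$. The coefficients are determined by $w$. The \emph{support} of $w$ is the relation $\{(x,x-t):f_t(x)\neq0\}$. Taking adjoints reverses the support, and the support of a product is contained in the composite of the supports. For a continuous map $\vartheta:V\to V$, we say that $w$ \emph{follows $\vartheta$ within $\eta$} if $|x-\vartheta(x')|\leq\eta$ for all $(x,x')$ in the support of $w$. Let $\DD$ be the $*$-algebra of those $w$ which commute with $G$. Their coefficients are $\Lambda_J$-periodic.

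\begin{prop}\label{quantise}
Suppose that $\theta$ is admissible and $\epsilon>0$. Then some product of unitaries of finite order in $\DD$ follows $\theta$ within $\epsilon$.
\end{prop}

We cannot simply cut $V$ into cells and permute them, because characteristic functions of cells are not in $\DD$. We use projections which nearly fill the cells, and then move the remainder separately.

\begin{proof}
Fix $\eta>0$. We shall obtain an error bounded by a constant multiple of $\eta$, where the constant depends only on $\dim V$. The space $X=V/G$ is compact and connected, and there is $c_0>0$ such that each open $\eta$-ball in $X$ has volume at least $c_0$. Choose $n$ with $\|\theta-\id\|_\infty<n\eta$, and put $\theta^{(k)}=\id+\frac kn(\theta-\id)$ for $0\leq k\leq n$. These maps are uniformly continuous and commute with $G$.

\emph{The cells.} Let $C$ be the Voronoi cell of $\Lambda_J$ at $0$, which is convex, symmetric and $\mu$-invariant. For a large integer $N$ and a small $\kappa>0$, put $h=(1-\kappa)/N$. Let $\omega$ be the square root of the convolution of $1_{hC}$ with a continuous $\mu$-invariant probability density supported in $\kappa hC$. Then $\omega=1$ on $(1-\kappa)hC$, $\omega$ is supported in $(1+\kappa)hC$, and $\sum_{\lambda\in h\Lambda_J}\omega(x-\lambda)^2=1$. It follows that the finite sum
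\[
e=\textstyle\sum_{\lambda\in h\Lambda_J}\omega T_\lambda\omega
\]
is a projection which commutes with $\mu$ and fixes every function supported in $(1-\kappa)hC$.

Let $Y$ be the set of points in $N^{-1}\Lambda_J$ with trivial stabiliser in $G$. For $y\in Y$, put $e_y=T_yeT_y^*$, and call the interior $C_y$ of $y+(1-\kappa)hC$ a \emph{cell}. The $e_y$ are mutually orthogonal, and $P:=1-\sum_ye_y$ is a projection in $\DD$. The range of $P$ lies in $L^2(\Omega)$, where $\Omega$ is the complement of the union of the cells. Since $\vol(\Omega/G)\to0$ as $N\to\infty$ and $\kappa\to0$, we can make $\vol(\Omega/G)$ as small as we like compared with $c_0/n$. We also take $N\geq2$ so large that $1/N$ and $\diam(C)/N$ are less than $\eta$, and that each $\theta^{(k)}$ varies by less than $\eta$ on sets of diameter $2\diam(C)/N$.

\emph{Moving the cells.} Consider a nonempty set of $r$ cells in $X$, and let $Z$ be the closure of the image of their union under $\theta$. If the open $2\eta$-neighbourhood of $Z$ is not all of $X$, then by connectedness some point is at distance exactly $\eta$ from $Z$, and the neighbourhood has volume at least $\vol(Z)+c_0$. Since $\theta$ preserves volume and $\vol(\Omega/G)<c_0$, the neighbourhood meets at least $r$ cells in either case. Hall's marriage theorem therefore gives a permutation of $Y/G$ which is within $4\eta$ of $\theta$. Since $G$ acts freely on $Y$, it lifts to a $G$-equivariant permutation $\varpi$ of $Y$ with $|\varpi(y)-\theta(y)|\leq4\eta$.

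We want $\varpi$ to be a product of equivariant permutations of finite order. The equivariant permutations form the wreath product of $G$ with the symmetric group on $Y/G$. In case (I), $G$ is generated by rotations, and there is nothing to do. In case (Q), the total displacement
\[
D(\varpi)=\textstyle\sum_{y\in Y/G}(\varpi(y)-y)\in\Z^d
\]
is a homomorphism whose kernel is generated by involutions. Indeed, the kernel is generated by the symmetric group and the elements $(\lambda,-\lambda,0,\dots,0)$, and each of the latter is the product of two conjugates of a transposition.

By \eqref{meanzero}, we have $|D(\varpi)|\leq5\eta N^d$ for large $N$. Modulo $G$, the grid $Y$ has $N^{d-1}$ lines in the $j$th direction, and shifting one of them by one step has total displacement equal to the $j$th basis vector. So we can cancel $D(\varpi)$ by composing with shifts of lines through distances at most $5\eta+1/N$, taking one direction at a time. The corrected permutation, which we still call $\varpi$, is within $(4+6d)\eta$ of $\theta$.

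The formula
\[
\Pi(\varpi)=P+\textstyle\sum_{y\in Y}T_{\varpi(y)-y}e_y
\]
defines a unitary representation of the group of equivariant permutations in $\DD$. Thus $\Pi(\varpi)$ is a product of unitaries of finite order, and $\Pi(\varpi)-P$ follows $\theta$ within a constant multiple of $\eta$.

\emph{Moving the remainder.} For small $\rho>0$, take a maximal $\rho$-separated subset of $\Omega/\Lambda_J$, with representatives $x_1,\dots,x_l$. The $G$-translates of the balls $B(x_i,\rho)$ cover $\Omega$, and $l\rho^{\dim V}$ is at most a constant times $\vol(\Omega/G)$. Choose real $\chi_i\in C_c(B(x_i,\rho))$ such that $\sum_{i}\sum_{g\in G}(\chi_i\circ g)^2=1$ on $\Omega$.

For $1\leq k\leq n$ and $1\leq i\leq l$, we choose points $x_{k,i}$ within $\eta$ of $\theta^{(k)}(x_i)$ such that the balls $B(x_{k,i},\rho)$ lie in cells and are mutually disjoint modulo $G$. This can be done one point at a time. The available set in $X$ has volume at least $c_0$. We have to avoid the $\rho$-neighbourhood of $\Omega/G$ and at most $nl$ balls of radius $2\rho$, and their total volume is at most a constant times $n\vol(\Omega/G)$.

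Now set $R_0=P$ and
\[
R_k=\sum_{i=1}^l\sum_{g\in G}g\,T_{x_{k,i}-x_i}\chi_i\,g^{-1}P\in\DD\qquad(1\leq k\leq n).
\]
The disjointness of the balls gives $R_k^*R_k=P$, and $R_j^*R_k=0$ for $j\neq k$. For small $\rho$, each $R_k$ follows $\theta^{(k)}$ within $3\eta$. The unitary
\[
S=R_nR_0^*+\sum_{k=0}^{n-1}R_kR_{k+1}^*+1-\sum_{k=0}^nR_kR_k^*
\]
permutes the ranges of the $R_k$ cyclically, so it has finite order. We have $SP=R_n$, which follows $\theta$ within $3\eta$. Since consecutive maps $\theta^{(k)}$ differ by less than $\eta$, the operator
\[
S(1-P)=\sum_{k=0}^{n-1}R_kR_{k+1}^*+(1-P)-\sum_{k=1}^nR_kR_k^*
\]
follows the identity within $7\eta$. Hence $S\Pi(\varpi)=R_n+S(1-P)(\Pi(\varpi)-P)$ follows $\theta$ within a constant multiple of $\eta$.
\end{proof}

The next lemma converts information about supports into norm estimates.

\begin{lemma}\label{bernstein}
Suppose that $w$ follows $\vartheta$ within $\eta$, and let $\chi(x)=e^{i\langle\xi,x\rangle}$. Then $\|\chi w-w(\chi\circ\vartheta)\|\leq\eta|\xi|\,\|w\|$.
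\end{lemma}

\begin{proof}
Write $w=\sum f_tT_t$. The function
\[
\Phi(r)=\textstyle\sum_tf_t(x)e^{ir\langle\xi,\,x-\vartheta(x-t)\rangle}T_t
\]
is entire of exponential type at most $\eta|\xi|$. For real $r$ we have $\Phi(r)=e^{ir\langle\xi,\cdot\rangle}we^{-ir\langle\xi,\vartheta(\cdot)\rangle}$, which has norm $\|w\|$. Bernstein's inequality gives $\|\Phi'(r)\|\leq\eta|\xi|\,\|w\|$ on $\R$, and the norm we want is $\|\Phi(1)-\Phi(0)\|$.
\end{proof}

\section{Lifting homeomorphisms to symmetries}\label{lifting}

We fix $J$ and an admissible homeomorphism $\theta$. For an ideal $I=bJ$, with $b\in K^*$ and with $b>0$ in case (Q), define $\theta_I(x)=b^{-1}\theta(bx)$. This is independent of the choice of $b$ because $\theta$ commutes with $\mu$. For $I$ outside the class of $J$, put $\theta_I=\id$. Then $\theta_I$ preserves volume and commutes with translation by $\Lambda_I$, and
\begin{equation}\label{thetaI}
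c\,\theta_{cI}(x)=\theta_I(cx)\ \text{ for $c\in M$},\qquad\|\theta_I-\id\|_\infty\leq|J|\,\|\theta-\id\|_\infty/|I|.
\end{equation}

\begin{thm}\label{lift}
There is a symmetry $\alpha$ of $(A,\sigma)$ such that $\nu_{\psi\circ\alpha,I}=(\theta_I)_*\nu_{\psi,I}$ for every state $\psi$ and every ideal $I$.
\end{thm}

For finitely many primes there is a natural candidate. Given a finite set $F$, define a unitary $W_F$ on $H$ by $(W_F\xi)_a=\xi_a\circ\theta_{a_F}$, and let $\alpha_F$ be the automorphism $\Ad W_F$ of $B(H)$. It fixes every $z_I$.

\begin{lemma}\label{finiteF}
We have $\alpha_F(A_F)=A_F$. For $x\in A_F$ and $\epsilon>0$, all but finitely many prime ideals $\fq$ satisfy
\[
\|(\alpha_{F'}(x)-x)z_\fq\|\leq\epsilon\quad\text{for all finite $F'\supset F\cup\{\fq\}$.}
\]
\end{lemma}

\begin{proof}
For $F'\supset F$, the unitary $W_{F'}$ commutes with the generators $v_b$ of $A_F$ by \eqref{thetaI}. It commutes with the generators $z_IT_t$ because $\Lambda_I\subset\Lambda_{a_{F'}}$ when $a\in I$. For $f\in C(\Gamma)$, we have
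\[
\alpha_F(f)-f=\textstyle\sum_{I\in\langle F\rangle}\delta_{I,F}(f\circ\theta_I-f),
\]
and this orthogonal sum converges in norm by \eqref{thetaI}. Thus $\alpha_F(A_F)\subset A_F$, and the same argument for $\theta^{-1}$ gives equality.

For $\fq\notin F$, both $x\mapsto\alpha_{F'}(x)z_\fq$ and $x\mapsto xz_\fq$ are homomorphisms on $A_F$. So it suffices to check the estimate on generators, and hence on $f\in C(\Gamma)$. There it follows from \eqref{thetaI}, because $|a_{F'}|\geq|\fq|$ for $a\in\fq$.
\end{proof}

The lemma also shows why we should not expect the $\alpha_F$ to converge. Adding a large prime $\fq$ to $F$ replaces $\alpha_F$, on the range of $z_\fq$, by something close to the identity. We repair this by conjugating with a unitary built from translations by $\fq$-torsion points.

\begin{prop}\label{inner}
Let $X$ be a finite subset of $A_F$ and let $\epsilon>0$. For all but finitely many prime ideals $\fq\notin F$, there is a unitary $u$ in $z_\fq B_{F\cup\{\fq\}}$ such that
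\begin{enumerate}
\item[(a)] $\|uxu^*-\alpha_F(x)z_\fq\|\leq\epsilon$ for $x\in X$, and
\item[(b)] $\|\alpha_{F'}(u)-u\|\leq\epsilon$ for all finite $F'\supset F\cup\{\fq\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Both terms in (a) are homomorphisms in $x$. So we may suppose that $X$ consists of characters of $\Gamma$ and generators $v_c$ and $z_{I}T_t$.

Let $\eta>0$, and use Proposition~\ref{quantise} to find a unitary $w(0)\in\DD$ which follows $\theta$ within $\eta$. A unitary of finite order can be joined to $1$ within the span of its powers. So there are a finite $\mu$-invariant set $\Sigma\subset V$ and a path of unitaries
\[
w(s)=\textstyle\sum_{t\in\Sigma}f_{t,s}T_t\in\DD\qquad(s\geq0),
\]
with $w(s)=1$ for $s\geq1$ and each $s\mapsto f_{t,s}$ continuous in the supremum norm.

The group generated by $\Sigma$ is a finitely generated torsion-free module over the principal ideal domain $\Z[\mu]$, and hence is free. Since the class group is finite, the covering radius of the lattice $\Lambda_{\fq J}$ tends to $0$ as $|\fq|\to\infty$. By approximating a basis, we obtain $\Z[\mu]$-linear maps $j_\fq$ from this module into $\Lambda_{\fq J}$ such that $j_\fq(t)\to t$ for each $t$. Put
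\[
w_\fq(s)=\textstyle\sum_{t\in\Sigma}f_{t,s}T_{j_\fq(t)}\in\DD.
\]
The map $j_\fq$ is additive and the $f_{t,s}$ are equicontinuous. So, on multiplying out, we see that the sums of the norms of the coefficients of $w_\fq(s)^*w_\fq(s)-1$ and $w_\fq(s)w_\fq(s)^*-1$ tend to $0$ uniformly in $s$. For large $|\fq|$ we therefore have $\|w_\fq(s)\|\leq2$. Also, for large $|\fq|$, the operator $w_\fq(0)$ follows $\theta$ within $2\eta$, and every $w_\fq(s)$ follows $\theta$ within a constant $C_1$ depending only on $\Sigma$ and $\theta$.

Let $\ell$ be a large number, to be chosen independently of $\fq$, and put $s(I)=\ell^{-1}\log|I|$. For $I=bJ\in\langle F\rangle$, define
\[
w_I=\textstyle\sum_{t\in\Sigma}f_{t,s(I)}(b\,\cdot)\,T_{j_\fq(t)/b}.
\]
This is independent of the choice of $b$, because $w_\fq(s)$ commutes with $\mu$. For the other $I\in\langle F\rangle$, put $w_I=1$. The coefficients of $w_I$ are $\Lambda_I$-periodic, its translations lie in $\Lambda_{\fq I}$, and $w_I=1$ for all but finitely many $I$. We can therefore let $w_I$ act on $L^2(\Gamma)$ and form
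\[
\tilde w=z_\fq\textstyle\sum_{I\in\langle F\rangle}\delta_{I,F}w_I\in z_\fq B_{F\cup\{\fq\}}.
\]
As $|\fq|\to\infty$, the distance from $\tilde w$ to the unitary group of this algebra tends to $0$. We take $u^*$ to be the unitary part of $\tilde w$. It then suffices to show that $x\tilde w-\tilde w\alpha_F(x)$ and $\alpha_{F'}(\tilde w)-\tilde w$ are small.

A generator $z_{I'}T_t$ commutes with $\tilde w$, because $z_{I'}\delta_{I,F}\neq0$ implies $t\in\Lambda_I$. Moving $v_c$ past $\delta_{I,F}w_I$ turns the latter into $\delta_{cI,F}w_{cI}$, except that the parameter is $s(I)$ in place of $s(cI)=s(I)+\ell^{-1}\log|c|$. So $\|v_c\tilde w-\tilde wv_c\|\leq\eta$ when $\ell$ is large. Both kinds of generator are fixed by $\alpha_F$.

For a character $\chi=e^{i\langle\xi,\cdot\rangle}$ of $\Gamma$, we need to estimate $\chi w_I-w_I(\chi\circ\theta_I)$ for $I=bJ$. This is a finite sum of translations with periodic coefficients. Its norm on $L^2(\Gamma)$ is at most its norm on $L^2(V)$, as one sees by truncating periodic functions to large boxes. On $L^2(V)$, the operator $w_I$ is a rescaled copy of $w_\fq(s(I))$, and follows $\theta_I$ within $C_1/|b|$. By Lemma~\ref{bernstein}, the norm is at most $2C_1|\xi|/|b|$. This is less than $\eta$ except for a finite set of ideals $I$ which does not depend on $\ell$ or $\fq$. For these ideals and large $\ell$, we have $\|w_\fq(s(I))-w_\fq(0)\|\leq\eta$. Since $|b|\geq1/|J|$, Lemma~\ref{bernstein} now bounds the norm by $2\eta+4\eta|\xi|\,|J|$. Thus (a) holds if we choose first $\eta$ small, then $\ell$ large, and then $|\fq|$ large.

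For (b), consider a summand with $a\in\fq$ and $a_F=I=bJ$. Then $a_{F'}\subset\fq I$, so $\theta_{a_{F'}}$ commutes with the translations in $w_I$. By \eqref{thetaI}, we also have $|b\,\theta_{a_{F'}}(x)-bx|\leq\|\theta-\id\|_\infty/|\fq|$. So the equicontinuity of the $f_{t,s}$ gives $\|\alpha_{F'}(\tilde w)-\tilde w\|\to0$ as $|\fq|\to\infty$, uniformly in $F'$.
\end{proof}

Proposition~\ref{inner} applies only to primes much larger than those in $F$, whereas we have to add every prime. We add them in blocks, and on each block we make a correction only where the previous block contributes nothing.

\begin{proof}[Proof of Theorem~\ref{lift}]
Fix a dense sequence in $A$ whose terms lie in $\bigcup_FA_F$, and put $\epsilon_k=2^{-k}$. We shall choose finite sets $\emptyset=F_0\subset F_1\subset\cdots$ which exhaust the prime ideals, and unitaries $u_k\in B_{F_{k+1}}$ for $k\geq1$. We use the notation
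\[
\alpha_k=\alpha_{F_k},\qquad U_k=u_1\cdots u_{k-1},\qquad\gamma_k=\Ad U_k\circ\alpha_k,\qquad Z_k=\textstyle\bigvee_{\fq\in F_{k+1}\setminus F_k}z_\fq,
\]
with $U_0=U_1=1$. Each $\gamma_k$ is an automorphism of $B(H)$ which maps $A_{F_k}$ onto itself. For $x\in A$, we put $x_k=U_k^*xU_k$ and $y_k=\alpha_k^{-1}(x_k)=\gamma_k^{-1}(x)$. Let $X_k$ consist of those of the first $k$ terms of the dense sequence which lie in $A_{F_k}$.

Suppose that we have $F_0,\dots,F_{k-1}$ and $U_{k-1}$. Then
\[
X_k':=\{x,\ x_{k-1},\ y_{k-1}:x\in X_{k-1}\}
\]
is a finite subset of $A_{F_{k-1}}$. Choose $F_k\supset F_{k-1}$ containing all $\fq$ with $|\fq|\leq k$, and also all the exceptional primes in Lemma~\ref{finiteF} and Proposition~\ref{inner} for the data $F_{k-1}$, $X_k'$ and $\epsilon_k$. For $\fq\notin F_k$, let $u_{k,\fq}$ be the unitary given by the proposition. As soon as $F_{k+1}$ has been chosen, write $Z_k$ as an orthogonal sum of Boolean combinations $Z_{k,\fq}\leq z_\fq$ of the projections which define it, and set
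\[
u_k=1+(1-Z_{k-1})\textstyle\sum_{\fq\in F_{k+1}\setminus F_k}Z_{k,\fq}(u_{k,\fq}-1).
\]
This determines $U_{k+1}$, so the recursion can continue. For $x'\in X_k'$ and $j>k$, we have
\begin{gather}
\|(\alpha_j^{\pm1}(x')-x')Z_k\|\leq\epsilon_k,\label{Ea}\\
\|(u_kx'u_k^*-\alpha_{k-1}(x'))Z_k(1-Z_{k-1})\|\leq\epsilon_k,\label{Eb}\\
\|\alpha_j^{\pm1}(u_k)-u_k\|\leq\epsilon_k.\label{Ec}
\end{gather}
Also, $W_{F_{k+1}}$ and $W_{F_k}$ agree on the range of $1-Z_k$.

Let $k\geq3$ and $x\in X_{k-2}$, so that $x\in X'_{k-1}\cap X_k'$. We compare $u_k\alpha_{k+1}(x)u_k^*$ with $\alpha_k(x)$, and $y_{k+1}=\alpha_{k+1}^{-1}(u_k^*x_ku_k)$ with $y_k$. The projections $Z_{k-1}$ and $Z_k$ commute with $x$ and with every $u_j$ and $W_{F_j}$. So we can work separately on the ranges of three projections which sum to $1$.

On $1-Z_k$, we have $u_k=1$ and $W_{F_{k+1}}=W_{F_k}$, and both pairs agree.

On $Z_kZ_{k-1}$, we again have $u_k=1$. By \eqref{Ea} for $k-1$, both $\alpha_{k+1}(x)$ and $\alpha_k(x)$ are within $\epsilon_{k-1}$ of $x$. Since $x_k=u_{k-1}^*u_{k-2}^*x_{k-2}u_{k-2}u_{k-1}$ and $x_{k-2}\in X'_{k-1}$, \eqref{Ea} and \eqref{Ec} show that both $y_{k+1}$ and $y_k$ are within $7\epsilon_{k-1}$ of $x_k$.

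On $Z_k(1-Z_{k-1})$, we have $u_{k-1}=1$ and $W_{F_k}=W_{F_{k-1}}$. Hence $\alpha_k(x)=\alpha_{k-1}(x)$, $x_k=x_{k-1}$ and $y_k=y_{k-1}$ there. By \eqref{Ea} and \eqref{Eb}, $u_k\alpha_{k+1}(x)u_k^*$ is within $2\epsilon_k$ of $\alpha_{k-1}(x)$. By \eqref{Eb} with $x'=y_{k-1}$, the element $u_k^*x_{k-1}u_k$ is within $\epsilon_k$ of $y_{k-1}$. Then \eqref{Ea} shows that $y_{k+1}$ is within $2\epsilon_k$ of $y_{k-1}$.

Altogether,
\[
\|\gamma_{k+1}(x)-\gamma_k(x)\|\leq2\epsilon_{k-1}\quad\text{and}\quad\|\gamma_{k+1}^{-1}(x)-\gamma_k^{-1}(x)\|\leq14\epsilon_{k-1}.
\]
The $\gamma_k$ are isometric, so $\gamma_k$ and $\gamma_k^{-1}$ converge pointwise on $A$ to mutually inverse homomorphisms of $A$ into $A$. Let $\alpha=\lim\gamma_k$. The unitaries $U_kW_{F_k}$ preserve each summand of $H$. Hence $\alpha$ commutes with $\sigma$ and fixes every $z_I$.

Finally, let $f\in C(V/\Lambda_I)$, and suppose that $I\in\langle F_k\rangle$ and $F\supset F_k$. On the range of $\delta_{I,F}$, the algebra $B_{F_k}$ acts by functions and translations from $\Lambda_I$, and these commute with $f\circ\theta_I$. Thus $\delta_{I,F}\gamma_k(f)=\delta_{I,F}(f\circ\theta_I)$, and
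\[
\|\alpha(\delta_{I,F}f)-\delta_{I,F}(f\circ\theta_I)\|\leq\|\alpha(f)-\gamma_k(f)\|.
\]
We apply $\psi$, take the limit over $F$ as in \eqref{defnu}, and let $k\to\infty$ to get the result.
\end{proof}

\section{Symmetry breaking}\label{breaking}

We begin with the algebra $\TT(\nxnx)$ of \cite{lr}. It is generated by an isometry $s$ and the isometries $v_p$, and its dynamics satisfies $\sigma_t(s)=s$ and $\sigma_t(v_p)=p^{it}v_p$.

\begin{thm}\label{thmN}
Every symmetry of $(\TT(\nxnx),\sigma)$ fixes every KMS$_\beta$ state, for $1\leq\beta\leq\infty$. The symmetries of the additive boundary quotient $\TT(\Z\rtimes\nx)$ induce exactly the maps $y\mapsto\pm y$ on the circle of extremal KMS$_\beta$ states for $\beta>2$.
\end{thm}

\begin{proof}
The automorphism $(n,a)\mapsto(-n,a)$ of $\Z\rtimes\nx$ gives a symmetry of $A=\TT(\Z\rtimes\nx)$ which induces $y\mapsto-y$. A homeomorphism of the circle which preserves Haar measure is a rotation or a reflection, so the second assertion follows from Theorem~\ref{necessary}.

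Let $\alpha$ be a symmetry of $\TT(\nxnx)$. Every KMS state factors through the quotient map $q$ onto $A$ \cite[Proposition~4.1]{bhlr}, and by \eqref{gibbs} the KMS$_3$ states are jointly faithful on $A$. So $\ker q$ consists of the $x$ such that $\psi(x^*x)=0$ for all KMS$_3$ states $\psi$. Hence $\alpha$ descends to a symmetry of $A$, and induces a map $\theta=\pm\id$ of the circle.

The fixed-point algebra of $\sigma$ is $\clsp\{s^kv_av_a^*s^{*l}\}$. As in Lemma~\ref{homeo}, $\alpha$ preserves the ideal in it generated by the $v_pv_p^*$. The quotient by this ideal is generated by the image of $s$, which is a nonunitary isometry, as we see by restricting to $\ell^2(\N\times\{1\})$. So $\alpha$ induces an automorphism of the usual Toeplitz algebra, which acts on symbols by $f\mapsto f\circ\theta$. If $\theta$ were $-\id$, the image of the shift would be an isometry of Fredholm index $+1$, which is impossible. Thus $\theta=\id$, and $\alpha$ fixes every KMS$_\beta$ state for $2<\beta<\infty$. The KMS$_\infty$ states are limits of these, and for $1\leq\beta\leq2$ the KMS$_\beta$ state is unique \cite[Theorem~7.1]{lr}.
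\end{proof}

\begin{remark}
The second phase transition of $\TT(\nxnx)$, at $\beta=\infty$, does break a symmetry. By \cite[Theorem~7.1]{lr}, the extremal ground states which are not KMS$_\infty$ states correspond to the vector states of $C^*(s)$ on $\ell^2(\N)$. The symmetries $\Ad u$, for unitary $u\in C^*(s)$, permute these transitively.
\end{remark}

\begin{thm}\label{thmtori}
Suppose that $d\geq2$ and $\beta>d+1$. Let $\GG_d$ be the group of homeomorphisms induced by the symmetries of $(\TT(\Z^d\rtimes\nx),\sigma)$ on the torus $\T^d$ of extremal KMS$_\beta$ states. Then $\GG_d$ preserves Haar measure, and contains $\HH_d\rtimes\GL_d(\Z)$ as an open subgroup of index $1$ or $2^d$. In particular, the symmetries act transitively on the extremal KMS$_\beta$ states.
\end{thm}

\begin{proof}
The group $\GL_d(\Z)$ acts by automorphisms of $\Z^d\rtimes\nx$, and the resulting symmetries induce all the linear automorphisms of $\T^d$. For $\theta\in\HH_d$, we apply Theorem~\ref{lift} to an admissible lift and obtain a symmetry $\alpha$. The state $\psi=\psi_{\beta,y}\circ\alpha$ is an extremal KMS$_\beta$ state, and $\nu_{\psi,\Z}$ is concentrated at $\theta(y)$. Hence $\psi=\psi_{\beta,\theta(y)}$, and $\HH_d\subset\GG_d$.

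Every element of $\GG_d$ is the product of a linear automorphism and an element of $\GG_d$ which is homotopic to the identity. By Theorem~\ref{necessary}, the elements of the second kind preserve Haar measure, and their mass flows form a subgroup of $\frac12\Z^d/\Z^d$. The order of this subgroup is the index we want. It is invariant under $\GL_d(\Z)$, so it is either trivial or the whole group. Openness follows from the continuity of $m$.

For $i\neq j$ and a continuous periodic function $\varphi$ of mean zero, the shear which adds $\varphi(y_j)$ to $y_i$ belongs to $\HH_d$. These shears generate a transitive group.
\end{proof}

\begin{thm}\label{thmquad}
Suppose that $R$ is the ring of integers in an imaginary quadratic field, and that $J\in\mathcal J$. For every area-preserving homeomorphism $\theta$ of $\C$ which commutes with $\Lambda_J\rtimes\mu$, there is a symmetry $\alpha$ of $(\TT(R\rtimes R^\times),\sigma)$ such that
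\[
\psi_{\beta,J,y}\circ\alpha=\psi_{\beta,J,\theta(y)}\quad\text{and}\quad\psi_{\beta,J',y'}\circ\alpha=\psi_{\beta,J',y'}
\]
for all $\beta>2$, all $J'\in\mathcal J\setminus\{J\}$ and all regular $y$ and $y'$. In particular, the symmetries act transitively on $\{\psi_{\beta,J,y}:y\text{ is regular}\}$.
\end{thm}

\begin{proof}
The homeomorphism $\theta$ is admissible and preserves the set of regular points. We have $\theta_J=\theta$ and $\theta_{J'}=\id$, so the formulas follow from Theorem~\ref{lift} and the characterisation of the states in \S\ref{kmsI}. The regular points modulo $\mu$ form a connected surface with an area form, and the compactly supported Hamiltonian diffeomorphisms of such a surface act transitively. Lifting the Hamiltonians to $G$-invariant functions on $\C$ gives homeomorphisms $\theta$ of the required kind.
\end{proof}

Thus a symmetry can carry the state at a torsion point of the elliptic curve $\C/\Lambda_J$ to the state at a point of infinite order. No construction which uses only the algebra and its dynamics can pick out the torsion points.

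\begin{remark}
The symmetries which induce nonlinear maps in Theorem~\ref{thmtori} cannot preserve the coefficient algebra $C(\T^d)$. For suppose that $\alpha(C(\T^d))=C(\T^d)$. Then $\alpha(f)=f\circ\theta$, and the relation $\tau_{2,y}\circ\alpha=\tau_{2,\theta(y)}$ gives $\theta(2x)=2\theta(x)$. Write a lift of $\theta$ as a linear map plus a periodic function $\varphi$. Then $\varphi(2x)-2\varphi(x)$ is a constant $k\in\Z^d$. The bounded function $\varphi+k$ doubles when $x$ is doubled, so it vanishes, and $\theta$ is linear.
\end{remark}

\end{document}
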